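\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\rve}{\mathsf{e}}
\newcommand{\Ctw}{C_{\text{TW,sum}}}
\newcommand{\Cksp}{C_{\text{KSP,sum}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\allowdisplaybreaks

\title{Short Proofs and a Counterexample for the Multiple-Access Channel with Switched Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two capacity theorems of Kosut, Langberg, and Effros for the multiple-access channel (MAC) with switched feedback are revisited. The first is derived from a single random tree code, without block-Markov coding, binning, or typical sets, and a slip in its last clause is corrected. The second, a sum-capacity formula for known switching patterns, is shown to be false in general. Its achievability half is proved for every MAC by a short buffering argument, and a new converse establishes the formula whenever one input is determined by the other input and the output.
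\end{abstract}

\section{Introduction}

In a MAC with switched feedback, a random switch delivers each output to just one side of the channel. An output delivered to the encoders is lost to the decoder, but it lets the encoders cooperate afterwards. Kosut, Langberg, and Effros \cite{KLE} introduced this model and stated two theorems about it. Their Theorem~1 concerns i.i.d.\ switching on channels where either input can be recovered from the other input and the output. Their Theorem~2 is a formula for the sum-capacity of an arbitrary MAC when the encoders know the switching pattern beforehand. (Numbering and statements refer to the arXiv version of \cite{KLE}.)

Our aim is to prove these theorems more simply. Neither can be proved exactly as printed. In Theorem~1 the defect is minor: one maximum should be a minimum. We prove the corrected theorem in full, and its last clause in every case where that clause is true. \emph{Theorem~2 is false for general channels.} We disprove it, prove its lower bound for all channels, and prove the whole formula for a class that contains every channel of Theorem~1.

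Section~\ref{sec:problem} fixes the model, and Section~\ref{sec:simple} records the cut-set bound. In Section~\ref{sec:class}, we prove the first theorem. The proof in \cite{KLE} uses a chain of blocks, random binning at an auxiliary rate, and a two-stage typicality decoder with four error events. Ours uses one block, one codebook, and one expected likelihood ratio, and needs only the inequalities of Markov and Hoeffding. In Section~\ref{sec:known}, we treat known patterns. Here a buffer between standard codes replaces the nested codebooks, joint decoder, and seven types of error events of \cite{KLE}. In Section~\ref{sec:det}, we give the counterexample, which has a deterministic channel and a deterministic pattern.

Several of our tools are borrowed. The binning scheme of \cite{KLE} is close to cooperative bin-forward \cite{KOP} for semideterministic relay channels \cite{EA}. In its place we use the first-divergence analysis of random tree codes \cite{Gallager}; classifying wrong messages by what a relay can distinguish is familiar from \cite{ACLY,ADT}. Turning exchanged bits into a common message is due to Willems \cite{W83}, and our buffer follows Lindley's recursion \cite{Lindley}. Our converse adapts the argument and channel class of \cite{W82}. The counterexample exploits the discovery \cite{KEL}, following \cite{NEL}, that one bit computed from both messages can be worth order $\sqrt L$ bits over $L$ channel uses. We know of no earlier simplification or correction of \cite{KLE}.

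\section{Problem Description}\label{sec:problem}

\emph{Notation}: Logarithms are binary, $[n]=\{1,\ldots,n\}$, and $x^i=(x_1,\ldots,x_i)$. We abbreviate $X=(X_1,X_2)$ and $M=(M_1,M_2)$, and write $\mathbf X_i=(X_{1,i},X_{2,i})$ for the inputs at time $i$.

Fix a memoryless MAC $P(y|x_1,x_2)$ with finite alphabets and a Riemann-integrable function $p:[0,1]\to[0,1]$. At blocklength $n$, the switch positions $V_i\sim\text{Ber}(p_i)$ have means
\[
p_i=n\int_{(i-1)/n}^{i/n}p(t)\,dt
\]
and are independent of each other, the messages, and the channel noise. If $V_i=1$ (a \emph{forward step}), the decoder receives $Y_{d,i}=Y_i$ and the encoders receive the erasure $Y_{e,i}=\rve\notin\calY$. If $V_i=0$ (a \emph{feedback step}), then $Y_{d,i}=\rve$ and $Y_{e,i}=Y_i$. In particular, $Y_d^n$ reveals $V^n$.

The messages $M_j\in[2^{nR_j}]$ are independent and uniform. The input $X_{j,i}$ is a function of $(M_j,Y_e^{i-1})$, and the decoder estimates $M$ from $Y_d^n$. Let $\calC$ be the closure of the set of rate pairs attainable with vanishing average error probability. With a \emph{known switching pattern}, $X_{j,i}$ may also depend on $V^n$, and the sum-capacity is denoted $\Cksp$.

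Let $\Ctw$ be the sum-capacity of the two-way channel in which the terminals send $X_1$ and $X_2$ and both observe $Y$. We call $X_1$ \emph{recoverable} if, for each $(x_2,y)$, at most one $x_1$ has $P(y|x_1,x_2)>0$. Equivalently, $H(X_1|Y,X_2)=0$ for every input distribution. Recoverability of $X_2$ is defined symmetrically.

\section{A Simple Outer Bound}\label{sec:simple}

We include the standard cut-set argument for completeness.

\begin{proposition}\label{prop:cut}
If $p(t)=p$ and $(R_1,R_2)\in\calC$, then some $P(x_1,x_2)$ satisfies
\begin{gather*}
R_1+R_2\le pI(X;Y),\\
R_1\le H(X_1|X_2),\qquad R_2\le H(X_2|X_1).
\end{gather*}
\end{proposition}

\begin{IEEEproof}
By Fano's inequality and memorylessness,
\begin{align*}
n(R_1+R_2)-o(n)&\le I(M;Y_d^n)\le \textstyle\sum_i pI(\mathbf X_i;Y_i),\\
nR_1-o(n)&\le I(M_1;Y^n,V^n|M_2)\\
&\le \textstyle\sum_i H(X_{1,i}|X_{2,i}),
\end{align*}
where the last step uses that $(M_2,Y^{i-1},V^{i-1})$ determines $X_{2,i}$. The bound on $R_2$ is symmetric. All three quantities are concave and continuous in the input distribution, so we may average over $i$ and take a limit point.
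\end{IEEEproof}

\section{Channels with Recoverable Inputs}\label{sec:class}

Let $I^*=\max_{P(x_1,x_2)}I(X;Y)$, and call a distribution attaining it \emph{optimal}. The next result is \cite[Thm.~1]{KLE}, with its last clause corrected and sharpened.

\begin{theorem}\label{thm:class}
Suppose both inputs are recoverable and $p(t)=p$.
\begin{enumerate}
\item[(a)] For every $P(x_1,x_2)$ and $\alpha\in[0,1]$, we have $(\alpha R_1,(1-\alpha)R_2)\in\calC$ whenever
\begin{align*}
R_1&\le\min\{H(X_1|X_2),\ pI(X;Y)\},\\
R_2&\le\min\{H(X_2|X_1),\ pI(X;Y)\}.
\end{align*}
\item[(b)] The sum-capacity is $pI^*$ if an optimal distribution satisfies at least one of
\begin{equation}\label{two}
pI^*\le H(X_1|X_2),\qquad pI^*\le H(X_2|X_1).
\end{equation}
\item[(c)] $\calC$ is the whole triangle $R_1+R_2\le pI^*$ if and only if each inequality in \eqref{two} holds for some optimal distribution.
\end{enumerate}
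\end{theorem}

\begin{IEEEproof}
Fix $P(x_1,x_2)$, with output distribution $P(y)$, and let
\[
R<\mu=\min\{H(X_1|X_2),\ pI(X;Y)\}.
\]
It suffices to achieve $(R,0)$. Symmetry, time sharing, and closure then give (a). Parts (b) and (c) follow from the resulting corner points, time sharing, and Proposition~\ref{prop:cut}. For necessity in (c), apply that proposition to $(pI^*,0)$ and $(0,pI^*)$; the case $p=0$ is trivial.

Put $Z_i=X_{1,i}$ at feedback steps and $Z_i=\rve$ at forward steps. Since $X_1$ is recoverable, both encoders know $Z^{i-1}$ at time $i$. View the possible histories as the nodes of a tree.

\emph{Codebook generation:} Independently at each node $z$, draw one symbol $x_2(z)\sim P(x_2)$. Given it, draw $x_1(m,z)\sim P(x_1|x_2(z))$ independently for each $m\in[2^{nR}]$.

\emph{Encoding:} At time $i$, send $x_1(m,Z^{i-1})$ and $x_2(Z^{i-1})$.

\emph{Decoding:} Knowing $V^n$, the decoder can trace the path of each message $m$ through the tree and find its inputs $\mathbf X_i(m)$. It picks a message maximizing
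\[
\Lambda(m)=\prod_{i:V_i=1}P(Y_i|\mathbf X_i(m)).
\]

\emph{Probability of error analysis:} By symmetry, assume message $1$ is sent. Each step reads a new node, so the sequence $T=(\mathbf X_i,Y_i,V_i)_{i\in[n]}$ is i.i.d. Define
\[
\xi_i=\log\frac1{P(X_{1,i}|X_{2,i})},\qquad
\eta_i=V_i\log\frac{P(Y_i|\mathbf X_i)}{P(Y_i)}.
\]
These are bounded, with means $H(X_1|X_2)$ and $pI(X;Y)$.

Condition on $T$, which exposes only the codebook entries actually sent. Fix $m\ne1$, and let $k$ be the first time that $X_{1,k}(m)\ne X_{1,k}$, with $k=n+1$ if there is none. Until then $m$ follows the true path, so a given value of $k$ has probability at most $2^{-\sum_{i<k}\xi_i}$. For $k\le n$, the two messages have the same second input at time $k$, and there are two cases.
\begin{itemize}
\item If $V_k=1$, then $\Lambda(m)=0$ by recoverability.
\item If $V_k=0$, then $m$ leaves the true path for good. Its later inputs are i.i.d.\ $P(x_1,x_2)$, so $\Lambda(m)/\Lambda(1)$ has conditional mean $2^{-\sum_{i>k}\eta_i}$.
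\end{itemize}
For $k=n+1$ the ratio is $1$. Markov's inequality and the union bound therefore give
\[
\bbP(\text{error}\,|\,T)\le\sum_{m\ne1}\bbE\Big[\frac{\Lambda(m)}{\Lambda(1)}\,\Big|\,T\Big]
\le\sum_{k=1}^{n+1}2^{nR-\Sigma_k},
\]
where $\Sigma_k=\sum_{i<k}\xi_i+\sum_{i>k}\eta_i$. Each $\Sigma_k$ is a sum of $n-1$ or $n$ independent bounded terms with means at least $\mu$. Fix $0<\delta<\mu-R$. By Hoeffding's inequality, there is a $\gamma>0$ such that $\bbP(\Sigma_k<n(R+\delta))\le 2^{-\gamma n}$ for all large $n$ and all $k$. The error probability, averaged over codebooks, is thus at most $(n+1)(2^{-\gamma n}+2^{-\delta n})\to0$.
\end{IEEEproof}

In \cite{KLE}, the whole triangle is asserted under the hypothesis of (b), written there with a maximum of the two entropies. By (c), the assertion holds with a minimum. The change is needed.

\begin{example}
Let $|\calX_2|=1$, let $Y=X_1$ be binary, and let $p>0$. Both inputs are recoverable, and the uniform input has $pI^*=p\le H(X_1|X_2)$. Yet $R_2=0$ throughout $\calC$.
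\end{example}

\section{Known Switching Patterns}\label{sec:known}

For $s\ge0$, define
\begin{multline}\label{F}
F(s)=\max\min_{\tau\in[0,1]}\bigg\{\int_\tau^1p(t)I(X(t);Y(t))\,dt\\
+\int_0^\tau\big[(1-p(t))s+p(t)I(X(t);Y(t)|U(t))\big]dt\bigg\}.
\end{multline}
The maximum chooses, for each $t$, a distribution of the form
\begin{equation}\label{form}
P(u)P(x_1|u)P(x_2|u),
\end{equation}
so that the integrands are measurable. The claim of \cite[Thm.~2]{KLE} is that $\Cksp=F(\Ctw)$ for every MAC. To state what is true, let
\[
\bar C=\max_{P(x_1)P(x_2)}\big[H(X_1)+I(X_2;Y|X_1)\big].
\]

\begin{theorem}\label{thm:ksp}
For every MAC and every $p(t)$,
\[
F(\Ctw)\le\Cksp\le F(\bar C).
\]
If at least one input is recoverable, then $\Cksp=F(\Ctw)$.
\end{theorem}

We first shorten \eqref{F}. Let $\calK$ be the set of pairs $(a,c)$ with
\[
0\le a\le I(X;Y|U),\qquad 0\le c\le I(U;Y)
\]
for some distribution \eqref{form}. Think of $a$ as a private rate and $c$ as a common rate. The set $\calK$ is convex, since a time-sharing variable can be absorbed into $U$. It is compact, since the support lemma \cite[App.~C]{EK} allows $|\mathcal U|\le|\calY|+1$. For measurable $f=(a,c):[0,1]\to\calK$, put
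\[
\Phi_s(f,\tau)=\int_0^1pa+s\int_0^\tau(1-p)+\int_\tau^1pc.
\]
Because $I(X;Y)=I(X;Y|U)+I(U;Y)$, we have\footnote{Raising first $a(t)$ and then $c(t)$ as far as $\calK$ permits preserves measurability and does not lower $\Phi_s$. It yields maximal points of $\calK$, each of which equals $(I(X;Y|U),I(U;Y))$ for some distribution \eqref{form}. The maximum exists because the admissible $f$ form a closed, bounded, convex, and hence weakly compact subset of $L^2$, on which $\min_\tau\Phi_s$ is weakly upper semicontinuous.}
\begin{equation}\label{FPhi}
F(s)=\max_f\min_\tau\Phi_s(f,\tau).
\end{equation}

The two directions are contained in the following lemmas, whose proofs are in Appendices~\ref{app:ach} and~\ref{app:conv}.

\begin{lemma}\label{lem:ach}
For every measurable $f:[0,1]\to\calK$, we have $\Cksp\ge\min_\tau\Phi_{\Ctw}(f,\tau)$.
\end{lemma}

\begin{lemma}\label{lem:conv}
If $(R_1,R_2)$ is achievable with a known pattern and $\epsilon>0$, then some step function $f:[0,1]\to\calK$ satisfies $R_1+R_2\le\min_\tau\Phi_{\bar C}(f,\tau)+\epsilon$.
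\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ksp}]
The two bounds follow from the lemmas and \eqref{FPhi}. For the last claim we may assume, by symmetry, that $X_1$ is recoverable. Shannon's inner bound \cite{Shannon} says that
\[
\Ctw\ge I(X_1;Y|X_2)+I(X_2;Y|X_1)
\]
for all independent inputs. Recoverability makes the first term equal to $H(X_1)$. Hence $\bar C\le\Ctw$, and the bounds meet because $F$ is nondecreasing.
\end{IEEEproof}

\section{A Deterministic Counterexample}\label{sec:det}

The converse in \cite[App.~C]{KLE} begins by asserting that $X_{1,i}$ and $X_{2,i}$ are independent given $Y_e^{i-1}$. They need not be: two independent bits are complementary once their sum is known to be $1$. This is the dependence studied by Hekstra and Willems \cite{HW}. We now show that it can raise the sum-rate above the claimed formula.

\begin{proposition}\label{prop:counter}
Let $p(t)=0$ for $t<1/200$ and $p(t)=1$ otherwise. There is a deterministic MAC with finite input alphabets and three outputs for which
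\[
F(\Ctw)\le\frac{300.5}{200}<\frac{301.5}{200}\le\Cksp.
\]
\end{proposition}

\begin{IEEEproof}
Let $L=199$. Each input is either a \emph{bit} in $\{0,1\}$ or a \emph{word} in $\{0,1\}^L$. If both inputs are words, the output is $1$ when their Hamming distance exceeds $L/2$, and $0$ otherwise. In all other cases the output is the integer sum $x_1+x_2$, with a word counted as $0$.

\emph{Value of the formula:} Fixing either input leaves two possible outputs. So in $n$ uses of the two-way channel, a terminal with a given message can see at most $2^n$ output sequences. Each rate is then at most $1$, and $\Ctw\le2$.

Next take independent inputs, and set $\beta_j=\bbP(X_j=1)$ and $q_y=\bbP(Y=y)$. Then $q_2=\beta_1\beta_2$ and $q_0\le(1-\beta_1)(1-\beta_2)$, so
\[
q_1\ge\beta_1(1-\beta_2)+(1-\beta_1)\beta_2\ge2\sqrt{q_0q_2}.
\]
The binary entropy function satisfies $h(r)\le2\sqrt{r(1-r)}$ \cite{Topsoe}. Hence, apart from the trivial case $q_1=1$,
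\begin{align*}
H(Y)&=h(q_1)+(q_0+q_2)\,h\Big(\frac{q_0}{q_0+q_2}\Big)\\
&\le1+2\sqrt{q_0q_2}\le1+\min\{q_1,1-q_1\}\le\tfrac32.
\end{align*}
Thus $I(X;Y|U)\le3/2$ under \eqref{form}. Taking $\tau=1$ in \eqref{F} gives $F(\Ctw)\le(2+\frac32L)/200=300.5/200$.

\emph{A better code:} Suppose the encoders hold words $W_1$ and $W_2$. They send these words in one feedback step, and encoder~2 complements its word if the output is $1$. They then send their current words bit by bit in $L$ forward steps. This procedure defines an ordinary deterministic MAC from $(W_1,W_2)$ to $Y^L$. At blocklength $n$ it can be used $\lfloor n/200\rfloor$ times, with all the feedback steps performed first. The MAC coding theorem \cite[Ch.~4]{EK} achieves any sum-rate below $I(W_1,W_2;Y^L)=H(Y^L)$ per use, for independent $W_1,W_2$.

Take both words uniform. Let $S$ be the number of positions where they agree minus the number where they differ. Let $\Delta$ be their modulo-2 sum after the possible complementation. Since $L$ is odd, $\Delta$ is uniform on the $2^{L-1}$ words of weight below $L/2$. It has $(L+|S|)/2$ zeros, and it is independent of $W_1$ because it is a function of $W_1\oplus W_2$. The output $Y^L$ specifies exactly $\Delta$ and the bits of $W_1$ at the zeros of $\Delta$. Therefore
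\[
H(Y^L)=L-1+\tfrac12(L+\bbE|S|).
\]
As $S$ is a sum of $L$ independent uniform signs, $\bbE S^2=L$ and $\bbE S^4\le3L^2$. H\"older's inequality gives
\[
\bbE|S|\ge\frac{(\bbE S^2)^{3/2}}{(\bbE S^4)^{1/2}}\ge\sqrt{L/3}>8.
\]
So $H(Y^L)>198+99.5+4=301.5$.
\end{IEEEproof}

Since the pattern is deterministic, this code also works in the model without advance knowledge of $V^n$. It therefore refutes Lemma~2 and Corollary~1 of \cite{KLE} as well, each of which would bound the sum-rate here by $300.5/200$.

\section{Conclusions}

The minimum in each theorem comes from a single time index. In Theorem~\ref{thm:class}, it is the first time a wrong message departs from the true one. In Theorem~\ref{thm:ksp}, it is the last time the buffer of shared bits runs empty. Sharing bits in this way achieves the sum-capacity when an input is recoverable. Proposition~\ref{prop:counter} shows that on other channels the encoders can do better by having the channel compute a function of their messages. The sum-capacity of a general MAC with a known switching pattern is left open.

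\appendices

\section{Proof of Lemma~\ref{lem:ach}}\label{app:ach}

We use one classical fact about the ordinary MAC with a common message \cite{SW}. For any distribution \eqref{form}, its capacity region contains all common and private rates with
\[
R_0\le I(U;Y),\ \ R_1\le I(X_1;Y|U),\ \ R_2\le I(X_2;Y|U,X_1).
\]
So for $(a,c)\in\calK$, it contains a point with common rate $c$ and private rates summing to $a$.

Write $C=\Ctw$. Divide $[0,1]$ into $B$ equal intervals $J_b$, and divide the $n$ steps into the corresponding blocks. Set
\[
\pi_b=\int_{J_b}p,\quad s_b=C\int_{J_b}(1-p),\quad (a_b,c_b)=\int_{J_b}pf.
\]
Since $\calK$ is closed and convex, $(a_b,c_b)\in\pi_b\calK$. By Chebyshev's inequality, with probability tending to one, each block $b$ has $n\pi_b+o(n)$ forward steps and $n(1/B-\pi_b)+o(n)$ feedback steps. All parties know where they are.

Fix $\epsilon\in(0,1)$ and measure data in units of $(1-\epsilon)n$ bits; rounding costs $O(1)$ bits for fixed $B$. In block $b$, a two-way code on the feedback steps can exchange up to $s_b$ units between the encoders. A common-message code on the forward steps can deliver $a_b$ private units and up to $c_b$ previously exchanged units.

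\emph{Encoding:} The encoders exchange fresh message bits and append them to a first-in, first-out buffer at the end of each block. Block $b$ delivers $a_b$ fresh private units, together with
\[
d_b=\min\Big\{c_b,\ \sum_{j<b}(s_j-d_j)\Big\}
\]
units from the buffer. The exchange runs at $s_b$ units per block until its total reaches $D=\sum_bd_b$, and then stops. Since $\sum_{j\le b}d_j\le\min\{D,\sum_{j<b}s_j\}$, every bit is available when needed, and the buffer ends empty.

\emph{Decoding:} Each block is decoded separately. If all exchanged bits are replaced by their true values, each of the $2B$ component codes has independent uniform messages and vanishing error probability. The actual system agrees with this one until a component fails, so its error probability vanishes by the union bound.

\emph{Rate:} Let $k$ be the last block with $d_k<c_k$, or $k=0$ if there is none. Then $\sum_{j\le k}d_j=\sum_{j<k}s_j$, and $d_j=c_j$ for $j>k$. The number of units delivered is therefore
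\[
\sum_ba_b+\sum_{j<k}s_j+\sum_{j>k}c_j\ \ge\ \Phi_C(f,k/B)-C/B.
\]
Letting $\epsilon\to0$ and $B\to\infty$ proves the lemma.

\section{Proof of Lemma~\ref{lem:conv}}\label{app:conv}

Fix a code, and condition for now on $V^n=v$. Let $G_i=(X_{1,i},Y_i)$ at feedback steps and $G_i=\rve$ at forward steps, and put $U_i=G^{i-1}$. Including $X_{1,i}$ in $G_i$ restores conditional independence. Indeed, given $(m_1,m_2)$, the probability of a value of $U_i$ with entries $(\tilde x_\ell,y_\ell)$ is
\[
\prod_{\ell<i:\,v_\ell=0}\!\!\mathbf 1\{x_{1,\ell}(m_1,y_e^{\ell-1})=\tilde x_\ell\}\,
P\big(y_\ell|\tilde x_\ell,x_{2,\ell}(m_2,y_e^{\ell-1})\big).
\]
This is a function of $m_1$ times a function of $m_2$. So the messages, and hence $X_{1,i}$ and $X_{2,i}$, are independent given $U_i$. In particular,
\[
(a_i(v),c_i(v))=\big(I(\mathbf X_i;Y_i|U_i),\,I(U_i;Y_i)\big)\in\calK.
\]

Fix $k\in\{0,\ldots,n\}$. Let $O_i=(G_i,Y_{d,i})$ for $i\le k$, and $O_i=Y_{d,i}$ for $i>k$. Then
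\[
I(M;Y_d^n)\le\sum_iI(M;O_i|O^{i-1}).
\]
Given $\mathbf X_i$, the variable $O_i$ is independent of $(M,O^{i-1})$. The $i$th term is thus at most $I(\mathbf X_i;O_i|U_i)$ for $i\le k$, and at most $I(\mathbf X_i;O_i)$ for $i>k$. At a forward step, these bounds equal $a_i(v)$ and $a_i(v)+c_i(v)$, respectively. At a feedback step, the second is zero and the first is
\[
H(X_{1,i}|U_i)+I(X_{2,i};Y_i|X_{1,i},U_i)\le\bar C.
\]

Now average over the pattern. Let $(a_i,c_i)$ be the mean of $(a_i(V^n),c_i(V^n))$ given $V_i=1$, or $(0,0)$ if $p_i=0$. This pair lies in $\calK$ by convexity, and it does not depend on $k$. Let $f$ equal $(a_i,c_i)$ on the $i$th interval of length $1/n$. Since $M$ is independent of $V^n$, Fano's inequality gives, for all $k$ at once,
\begin{align*}
n(R_1+R_2)-o(n)&\le I(M;Y_d^n|V^n)\\
&\le\sum_ip_ia_i+\bar C\sum_{i\le k}(1-p_i)+\sum_{i>k}p_ic_i\\
&=n\,\Phi_{\bar C}(f,k/n).
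\end{align*}
Finally, $\Phi_{\bar C}(f,\tau)$ is Lipschitz in $\tau$ with constant $\bar C+\log|\calY|$. Hence $R_1+R_2\le\min_\tau\Phi_{\bar C}(f,\tau)+\epsilon$ once $n$ is large enough.

\end{document}
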